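\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A note on Stanley's $3^d$ Conjecture for Gorenstein* lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Stanley proposed that a centrally symmetric Gorenstein* lattice of rank $d+1$ has more than $3^d$ elements, and Sanyal
    conjectured that it has at least $2^d d!$ maximal chains.  We disprove both statements for every $d \geq 20$, over every field of
    characteristic other than $2$.  In fact $d^6 2^d$ elements suffice, which is optimal up to the polynomial factor.
\end{abstract}
\maketitle

Let $\F$ be a field, and let $L$ be a centrally symmetric Gorenstein* lattice of rank $d+1$ over $\F$.  This means the following.
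\begin{enumerate}
    \item $L$ is a finite graded lattice of rank $d+1$, with least element $\hat 0$ and greatest element $\hat 1$.
    \item For all $x < y$, the order complex of the open interval $(x,y)$ has the reduced $\F$-homology of a sphere of dimension
        $$ \operatorname{rank}(y) - \operatorname{rank}(x) - 2. $$
    \item $L$ has an automorphism of order two which fixes only $\hat 0$ and $\hat 1$.
\end{enumerate}
The basic example is the face lattice of a centrally symmetric $d$-dimensional polytope.  We measure the size of $L$ in two ways.

\begin{defn}
    For a finite poset $X$, we write $|X|$ for the number of its elements and $\Phi(X)$ for the number of its maximal chains.
\end{defn}

Kalai \cite{kalai} conjectured the first inequality below for face lattices of polytopes.  Its extension to lattices was proposed by
Stanley in 1994 \cite[Problem 3$'$]{survey}, and Sanyal added the second inequality.  We use the formulation of \cite[Conjecture 1.2]{sanyal}.

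\begin{conj}[Stanley, Sanyal]
    \label{conj:stanley}
    Every such lattice satisfies
        $$ |L| \geq 3^d + 1 \qquad \text{and} \qquad \Phi(L) \geq 2^d d!. $$
\end{conj}

Both inequalities hold for simplicial lattices, by Stanley's work in \cite{simplices}.  For polytopes, the first one is known for $d \leq 5$
(see \cite{4d,5d}), and in general there are more than $2.01^d$ faces (see \cite{flagsfaces}).  The second one follows for polytopes from an
inequality of Winter \cite{winter} and the announced proof of the symmetric Mahler conjecture \cite{mahler}.  Chambers and Portnoy \cite{CP},
and independently Sanyal and Winter \cite{SW}, proved the first inequality for polytopes which are symmetric in all coordinate
hyperplanes.  The closest result to ours is that of Sanyal \cite{sanyal}, who proved both inequalities for Gorenstein* lattices, over any field,
which carry $d$ commuting involutions modelled on the coordinate reflections.

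Our result is that Conjecture~\ref*{conj:stanley} fails, and by the largest possible exponential factor.

\begin{thm}
    \label{thm:main}
    For every $d \geq 20$ there are centrally symmetric lattices $L$ and $L'$ of rank $d+1$, Gorenstein* over every field of
    characteristic other than $2$, such that
    \begin{enumerate}
        \item $|L| < 3^d$ and $\Phi(L) < 2^d d!$;
        \item $|L'| \leq d^6\, 2^d$ and $\Phi(L') \leq e^{C (\log d)^2} d!$, where $C$ is an absolute constant.
    \end{enumerate}
    For $d = 20$, $L$ is the face lattice of a decomposition of a closed $19$-manifold into simple polytopes.
\end{thm}

Every Gorenstein* lattice of rank $d+1$ has at least $2^{d+1}$ elements and $(d+1)!$ maximal chains; we recall the reason at the end of this note.
Thus (2) determines the exponential order of both minima.  Our examples are rational homology spheres, and the proof needs $2$ to be invertible.
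It does not decide Conjecture~\ref*{conj:stanley} in characteristic $2$, nor Kalai's conjecture for polytopes.

Coordinate cones appear in our construction, as they do in the proof in \cite{CP}.  There each of the $3^d-1$ coordinate cones receives a face whose interior stays off the
mirrors that do not contain the cone, and this forces the faces to be distinct.  We use the coordinate cones in only about half of the
dimensions, and place over them a fibre which is hardly larger than a simplex.  Faces which are separated from their images under the symmetries
are then used as sites for surgery.  The topological model is the classical fact that the unit tangent bundle of an even-dimensional sphere is a
rational homology sphere, and the twist is a polyhedral version of plumbing and surgery (see \cite{browder}).  Sanyal inserts rational
homology balls into orthants in \cite[Example 2.4]{sanyal}, for a different purpose.

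From now on $\F$ has characteristic other than $2$, and homology has coefficients in $\F$.  None of the posets we construct depends on $\F$.

\begin{defn}
    \label{defn:complex}
    A \emph{complex} is a finite poset $X$ in which any two elements $x,y$ with a common lower bound have a greatest one, $x \wedge y$.
    Its elements are \emph{faces}, its maximal elements are \emph{facets}, and its downward closed subsets are \emph{subcomplexes}.
    A subcomplex $U$ is \emph{clean} if, for every $x \in X$, the set $\{u \in U : u \leq x\}$ is empty or has a greatest element.
\end{defn}

Topological statements about a complex refer to its order complex.  A product of complexes is a complex, and is homeomorphic to the product of
the spaces (see \cite{bjorner}).  We identify a polytope with the complex of its nonempty faces.  Where no confusion can arise, we also identify a
face with the subcomplex of the faces below it, which is always clean.

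If all maximal chains of $X$ have $n+1$ elements, we put
    $$ \varphi(X) = \Phi(X)/n!. $$
This quantity is additive over facets, and counting shuffles gives $\varphi(X \times Y) = \varphi(X)\varphi(Y)$.  For a simple polytope it is the
number of vertices.

\begin{defn}
    \label{defn:admissible}
    A complex $X$ is an \emph{admissible $n$-sphere} if:
    \begin{enumerate}
        \item $X$ has the homology of $S^n$ and is a homology $n$-manifold, that is, it has the local homology of $\mathbb{R}^n$ at every point.
        \item $X$ has an automorphism of order two which fixes no face.
        \item Some facet of $X$ is a simplex.
    \end{enumerate}
\end{defn}

If $X$ is an admissible $(d-1)$-sphere, then $\hat X = X \cup \{\hat 0, \hat 1\}$ is a centrally symmetric Gorenstein* lattice of rank $d+1$.
Indeed, it is a finite meet-semilattice with a greatest element, and hence a lattice.  By (1), the order complex of $X$ is pure, and the link of each
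chain has the homology of a sphere of the complementary dimension.  Each open interval of $\hat X$ is such a link.

The \emph{suspension} of $X$ is $(X \cup \{\hat 0\}) \times \{0,+,-\}$ with its least element removed, where $0$ lies below the incomparable
elements $+$ and $-$.  It is an admissible $d$-sphere, whose involution acts on $X$ and changes the sign.  Suspension multiplies $|X|+1$ by $3$ and
$\Phi(X)$ by $2(d+1)$.  The coordinate cones of $\mathbb{R}^d$ form an admissible $(d-1)$-sphere $O_d$, the boundary of the cross-polytope, with
    $$ |O_d| = 3^d - 1 \qquad \text{and} \qquad \varphi(O_d) = d\, 2^d. $$

All of our modifications of complexes are instances of the next lemma.

\begin{lem}
    \label{lem:replace}
    Let $Z \subset U$ be subcomplexes of a complex $X$, such that $U$ is clean and $X_0 = X \setminus (U \setminus Z)$ is a subcomplex.
    Let $V$ be a complex containing $Z$ as a subcomplex, and let $X'$ be the union of $X_0$ and $V$ along $Z$.  Then $X'$ is a complex.

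    Suppose also that $U$ and $V$ are compact $n$-manifolds with boundary $Z$.  If $X$ is a closed $n$-manifold, or a homology $n$-manifold, then so is $X'$.
\end{lem}
\begin{proof}
    Both $X_0$ and $V$ are downward closed in $X'$, so we only need to consider $x \in X_0$ and $v \in V$ with a common lower bound.
    Let $z$ be the greatest face of $U$ below $x$.  It lies in $X_0 \cap U = Z$.  Every common lower bound of $x$ and $v$ lies in $Z$, and so is below $z$.
    Hence the meet of $z$ and $v$ in $V$ is the meet of $x$ and $v$.

    For the second statement, $Z$ has a collar in $U$ and in $V$.  Therefore $X_0$ has homeomorphic open neighbourhoods in $X$ and in $X'$.
    The remaining points of $X'$ are interior points of $V$.
\end{proof}

We say that $X'$ is obtained by \emph{replacing} $U$ with $V$.  To create facets which are simplices, we will use Schlegel diagrams.

\begin{lem}
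    \label{lem:schlegel}
    Let $F$ be a simple $n$-polytope with $v$ vertices, $n \geq 2$.  There is a complex $F^\sharp$ of simple polytopes which is an $n$-ball with
    boundary $\partial F$, such that $\partial F$ is clean in $F^\sharp$ and some facet of $F^\sharp$ is a simplex disjoint from $\partial F$.  Moreover,
        $$ |F^\sharp \setminus \partial F| < 2|F| + 2^{n+1} \qquad \text{and} \qquad \varphi(F^\sharp) \leq (n+1)(2v+n). $$
\end{lem}
\begin{proof}
    Cut one vertex of $F \times \{1\}$ off the prism $F \times [0,1]$.  The result is a simple $(n+1)$-polytope $\Pi$ with $2v+n$ vertices, and its new
    facet is a simplex disjoint from $F \times \{0\}$.  Let $F^\sharp$ be $\partial \Pi$ without the facet $F \times \{0\}$.  Cleanness follows by taking meets with that
    facet.  The prism has $2|F|$ faces outside $F \times \{0\}$, the cut creates $2^{n+1}-1$ faces, and $\Phi(\partial \Pi) = (2v+n)(n+1)!$.
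\end{proof}

Next we describe the fibre.  Fix an even integer $k \geq 4$.

\begin{defn}
    \label{defn:fibre}
    Let $\Delta$ be a simplex with $k$ vertices, and let $J$ be the path with vertices $-1,0,1$.  Define
        $$ \Sigma = (\partial \Delta \times J) \cup (\Delta \times \{-1,1\}). $$
    This is the boundary of $\Delta \times J$, a sphere of dimension $k-1$.  We call the $J$-coordinate the \emph{height}, and denote by $g$ the
    reflection of $\Sigma$ which changes its sign.  On $N = \Sigma \times \Sigma$, define
        $$ \mu(x,y) = (y, gx). $$
\end{defn}

We single out two facets of $\Sigma$: the top facet $\rho = \Delta \times \{1\}$, and a side facet $\chi = \Delta' \times [0,1]$, where $\Delta'$ is a facet of $\Delta$.
The complex $\Sigma$ has $5(2^k-2)+2$ faces.  Two of its facets have $k$ vertices, and the other $2k$ have $2(k-1)$ vertices.  Hence
\begin{equation}
    \label{eq:fibre}
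    |\Sigma| < 5 \cdot 2^k \qquad \text{and} \qquad \varphi(\Sigma) < 4k^2.
\end{equation}

\begin{lem}
    \label{lem:quadrants}
    The automorphism $\mu$ has order $4$ and preserves the orientation of $N$, and $1 - \mu_*$ is invertible on $H_{k-1}(N)$.
    If $R = \rho \times \rho$, then no face of $N$ meets two of the facets $R, \mu R, \mu^2 R, \mu^3 R$.
\end{lem}
\begin{proof}
    We have $\mu^2 = g \times g$, so $\mu$ has order $4$.  The reflection $g$ has degree $-1$.  So does the exchange of the two factors, because $k-1$ is odd.
    Thus $\mu$ has degree $1$.  If $\alpha$ and $\beta$ are the classes of the two factors, then $\mu_* \alpha = -\beta$ and $\mu_* \beta = \alpha$, so
    $\det(1-\mu_*) = 2$.

    The mirrors of the reflections $g \times 1$ and $1 \times g$ cut $N$ into four quadrants, according to the signs of the two heights, and $\mu$ permutes
    the quadrants cyclically.  The facet $R$ lies in the open positive quadrant, so its four images lie in the four different open quadrants.
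    Every face of $N$ lies in a closed quadrant, and therefore meets at most one of them.
\end{proof}

The following complex has the same boundary as the product of a $k$-simplex with $\Sigma$, but a different homology class dies in it.

\begin{lem}
    \label{lem:twist}
    There is a complex $T$ of simple polytopes, with a facet which is a simplex, such that:
    \begin{enumerate}
        \item $T$ is a compact $(2k-1)$-manifold with boundary $\partial \psi \times \Sigma$, where $\psi$ is a $k$-simplex.
        \item $T$ has the homology of $S^{k-1}$.  For a suitable orientation of $\partial \psi$, the classes $a = [\partial \psi \times \mathrm{pt}]$ and
        $b = [\mathrm{pt} \times \Sigma]$ satisfy $a = 2b \neq 0$ in $H_{k-1}(T)$.
        \item $|T| < 216 \cdot 4^k$ and $\varphi(T) \leq 146\, k^4$.
    \end{enumerate}
\end{lem}
\begin{proof}
    Put $n = 2k-1 \geq 7$.

    \emph{Step 1: a mapping torus.}  Let $I$ be the path with vertices $0,1,2,3$, and let $B$ be $I \times N$ with $(3,z)$ identified with $(0,\mu z)$.
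    It lies over the boundary of a triangle.  Any two faces of this boundary lie in a path with two edges, and over such a path $B$ is the product of the path with $N$.
    Hence $B$ is a complex.  By Lemma~\ref*{lem:quadrants} it is a closed orientable $n$-manifold, and by the same lemma and the Wang sequence,
        $$ H_i(B) = 0 \quad \text{for } 2 \leq i \leq n-2. $$
    The projection to the circle is an isomorphism on $H_1$.

    \emph{Step 2: a simplex in the base.}  Let $F$ be the facet $[1,2] \times \chi$ of $I \times \Sigma$.  The product structure over the two paths containing
    $[1,2]$ shows that $F \times \Sigma$ is clean in $B$.  Replace it with $F^\sharp \times \Sigma$, and call the result $B_1$.
    Let $Y$ be $I \times \Sigma$ with $F$ replaced by $F^\sharp$.  Then $B_1$ is $Y \times \Sigma$ with its ends identified as before.  It is homeomorphic to $B$
    by a map which is the identity outside $F^\sharp \times \Sigma$.  Let $\psi$ be the simplex of $F^\sharp$ given by Lemma~\ref*{lem:schlegel}.

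    \emph{Step 3: surgery along the four quadrants.}  Let $U$ be the union of the four subcomplexes $I \times \mu^i R$ of $B$.  None of its faces was removed in Step 2.
    Let $D$ be a $12$-gon with vertices indexed by $\mathbb{Z}/12$.  The facets $\mu^i R$ are disjoint and $\mu^4$ is the identity, so
        $$ (3i+t, z) \longmapsto (t, \mu^i z), \qquad 0 \leq i \leq 3, \quad 0 \leq t \leq 3, $$
    is an isomorphism from $\partial D \times R$ to $U$.

    By the last statement of Lemma~\ref*{lem:quadrants}, $U$ is clean in $B$.  It is still clean in $B_1$.  Indeed, $\partial F$ is clean in $F^\sharp$, so among
    the faces of $B$ below a face added in Step 2, if there are any, there is a greatest one.  Also, a face of $U$ outside $\partial D \times \partial R$ lies below
    faces of $U$ only.  We may therefore replace $U$ with $D \times \partial R$.  The result $B_2$ is a closed $n$-manifold.  It is orientable,
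    being the union of two orientable manifolds along a connected boundary.

    Let $E$ be the part common to $B_1$ and $B_2$.  By excision, $H_i(B_1,E) = 0$ for $i \leq n-2$.  Thus $E$ is connected, $H_1(E) \cong H_1(B_1) \cong \F$, and
    $H_i(E) = 0$ for $2 \leq i \leq n-3$.  The circle $\partial D \times \mathrm{pt}$ winds four times around the triangle, so it generates $H_1(E)$.
    For $i < n$, the group $H_i(B_2,E)$ vanishes except for $i = 2$, where it is generated by $D \times \mathrm{pt}$.  It follows that $H_i(B_2) = 0$ for
    $1 \leq i \leq n-3$.  By Poincar\'e duality, $B_2$ has the homology of $S^n$.

    \emph{Step 4: the complex $T$.}  Replace the facet $G = [0,1] \times \chi \times \rho$ of $B_2$ with $G^\sharp$.  This gives a homeomorphic complex $B_3$ in which
    one facet is a simplex.  The subcomplex $\psi \times \Sigma$ contains no face of $B$, so it is disjoint from $U$ and $G$.
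    Let $T$ be $B_3$ without the faces $(\psi,y)$, $y \in \Sigma$.  Then (1) holds.

    By excision, $H_i(B_3,T)$ is $\F$ for $i = k$ and $i = n$, and vanishes otherwise.  The fundamental class of $B_3$ generates it for $i=n$, and $\psi \times \mathrm{pt}$
    generates it for $i = k$.  Hence $T$ has the homology of $S^{k-1}$, and $a$ generates $H_{k-1}(T)$.

    Write the faces of $B_1$ as pairs in $Y \times \Sigma$.  Each of those removed in Steps 3 and 4 has first coordinate of dimension at least $k-1 \geq 3$.
    So $T$ contains $e \times \Sigma$ for every edge $e$ of $Y$, and $[q \times \Sigma] = b$ for every vertex $q$ of $Y$.
    Each removed face also has first coordinate $\psi$ or second coordinate $\rho$ or $g\rho$.  So, for a vertex $p$ of $\Sigma$, the map $w \mapsto (w,p)$ sends
    $Y \setminus \{\psi\}$ into $T$.

    The space $Y \setminus \{\psi\}$ is the cylinder $I \times \Sigma$ with an open ball removed, and in its homology
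        $$ [0 \times \Sigma] - [3 \times \Sigma] = [\partial \psi] $$
    for one of the orientations of $\partial \psi$.  In $T$ we have the identifications
        $$ (0,x,p) = (3,gp,x) \qquad \text{and} \qquad (3,x,p) = (0,p,gx). $$
    Thus our map sends $[0 \times \Sigma]$ to $b$, $[3 \times \Sigma]$ to $-b$, and $[\partial \psi]$ to $a$.  This proves (2).

    \emph{Step 5: counting.}  The polytope $F$ has dimension $k$, fewer than $9 \cdot 2^{k-1}$ faces and $4(k-1)$ vertices.  The polytope $G$ has dimension $2k-1$, fewer than
    $9 \cdot 2^{2k-1}$ faces and $4k(k-1)$ vertices.  The complex $\partial R$ has fewer than $4^k$ faces, and has $2k$ facets with $k(k-1)$ vertices each.
    Together with \eqref{eq:fibre} and Lemma~\ref*{lem:schlegel}, this gives the following upper bounds for the contributions of the four steps.
    $$
    \begin{array}{c|cccc}
         & \text{Step 1} & \text{Step 2} & \text{Step 3} & \text{Step 4} \\ \hline
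        \text{faces} & 150 \cdot 4^k & 55 \cdot 4^k & 4^k & 10 \cdot 4^k \\
        \varphi & 96 k^4 & 40 k^4 & 24 k^3 & 16 k^3
    \end{array}
    $$
    Since $k \geq 4$, summing the rows gives (3).
\end{proof}

Two copies of $T$ let us nearly double the dimension of an admissible sphere, at a cost of about $2$, rather than $3$, for each new dimension.

\begin{lem}
    \label{lem:double}
    Let $k \geq 4$ be even, and let $A$ be an admissible $k$-sphere.  Then there is an admissible $(2k-1)$-sphere $M(A)$ with
        $$ |M(A)| + 1 \leq 5 \cdot 2^k |A| + 432 \cdot 4^k, \qquad \varphi(M(A)) \leq 4k^2 \varphi(A) + 292\, k^4. $$
    If $A$ is a closed manifold made of simple polytopes, then so is $M(A)$.
\end{lem}
\begin{proof}
    Let $\tau$ be the involution of $A$, and identify a simplex facet of $A$ with $\psi$.  The facets $\psi$ and $\tau\psi$ are disjoint, since $\tau$ would fix
    their meet.  On the homology manifold $A \times \Sigma$, consider the involution
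        $$ \iota = \tau \times g. $$
    The subcomplexes $\psi \times \Sigma$ and $\tau \psi \times \Sigma$ are clean and disjoint.  Replace the first with $T$, attached along $Z = \partial \psi \times \Sigma$.
    The second remains clean, as no face of $T$ meets it.  Replace it with another copy $T'$ of $T$, attached along $\iota Z$ by means of $\iota$.
    By Lemma~\ref*{lem:replace}, the result $M = M(A)$ is a complex and a homology $(2k-1)$-manifold, and it is a manifold if $A$ is.

    The involution $\iota$ extends to $M$ by exchanging $T$ and $T'$, and it fixes no face.  The simplex facet and the two estimates come from Lemma~\ref*{lem:twist} and
    \eqref{eq:fibre}.  It remains to compute the homology of $M$.

    No nonempty chain of $A$ is preserved by $\tau$, and $k$ is even.  By the Hopf trace formula, $\tau$ therefore acts on $H_k(A)$ by $-1$.
    Let $A_0 = A \setminus \{\psi, \tau\psi\}$.  The homology of $(A,A_0)$ is concentrated in degree $k$, with basis $[\psi], \tau_*[\psi]$.
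    A fundamental cycle of a connected homology manifold is nonzero on every top-dimensional simplex.  So the fundamental class of $A$ maps to a nonzero multiple
    of $[\psi] - \tau_*[\psi]$.  Consequently $A_0$ has the homology of $S^{k-1}$, generated by
        $$ [\partial \psi] = \tau_* [\partial \psi]. $$

    Put $W = A_0 \times \Sigma$.  By the K\"unneth formula, the inclusion of $Z$ in $W$ is an isomorphism on homology.  By excision, so is the inclusion of $T$ in $W \cup T$.
    Since $g$ has degree $-1$, we have $\iota_* a = a$ and $\iota_* b = -b$ in $H_{k-1}(W)$.

    Now $M$ is the union of $W \cup T$ and $T'$.  Both have the homology of $S^{k-1}$, with generators $b$ and $\iota_* b$ respectively, and they intersect in
    $\iota Z \cong S^{k-1} \times S^{k-1}$.  In terms of these generators, the map
        $$ H_{k-1}(\iota Z) \longrightarrow H_{k-1}(W \cup T) \oplus H_{k-1}(T') $$
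    induced by the inclusions sends $\iota_* a$ to $(2,2)$ and $\iota_* b$ to $(-1,1)$.  Its determinant is $4$, so it is an isomorphism.
    By the Mayer--Vietoris sequence, the only nonzero reduced homology group of $M$ is $H_{2k-1}(M) \cong H_{2k-2}(\iota Z) \cong \F$.
\end{proof}

The first part of the theorem needs one application of this lemma, and the second part follows by iterating it.

\begin{proof}[Proof of Theorem~\ref*{thm:main}]
Take $k = 10$ and $M = M(O_{11})$, so that the two copies of $T$ lie over opposite orthants.  Then $M$ is an admissible $19$-sphere and a closed manifold made of
simple polytopes.  By Lemma~\ref*{lem:double},
\begin{align*}
    |M| + 1 &\leq 5 \cdot 2^{10} \cdot 3^{11} + 432 \cdot 4^{10} < 1.4 \cdot 10^9 < \tfrac12 \cdot 3^{20}, \\
    \varphi(M) &\leq 400 \cdot 11 \cdot 2^{11} + 292 \cdot 10^4 < 1.2 \cdot 10^7 < 20 \cdot 2^{20}.
\end{align*}
The second line says that $\Phi(M) < 2^{20}\, 20!$.  If $X$ is the $(d-20)$-fold suspension of $M$, then $|X| + 1 < \frac12 \cdot 3^d$ and $\Phi(X) < 2^d d!$.
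Thus $L = \hat X$ satisfies (1).

For (2), we define admissible $(d-1)$-spheres $X_d$ for all $d \geq 11$.  For $d \leq 19$, let $X_d = O_d$.  For $d \geq 20$, write $d = 2k + j$ with $k$ even and
$0 \leq j \leq 3$, and let $X_d$ be the $j$-fold suspension of $M(X_{k+1})$.  Here $11 \leq k+1 < d$.

Put $u_d = (|X_d|+1)/2^d$.  We claim that $u_d \leq (d-2)^6$.  For $d \leq 19$ this holds because $u_d \leq (3/2)^{19} < 9^6$.
For $d \geq 20$ we have $k - 1 \leq (d-2)/2$, so Lemma~\ref*{lem:double} and induction give
    $$ u_d \leq \Bigl(\frac32\Bigr)^3 (10\, u_{k+1} + 432) \leq \frac{34}{64}(d-2)^6 + 1458 \leq (d-2)^6. $$
Hence $L' = \hat X_d$ has at most $d^6 2^d$ elements.

A suspension multiplies $\varphi$ by at most $4$, and $\varphi(X_{k+1}) \geq 1$.  So for $d \geq 20$,
    $$ \varphi(X_d) \leq 64 \bigl(4k^2 \varphi(X_{k+1}) + 292\, k^4 \bigr) \leq 1200\, d^4 \varphi(X_{k+1}). $$
Each step of the recursion at least halves $d-2$, so there are at most $\log_2 d$ steps.  Therefore $\varphi(X_d) \leq e^{C(\log d)^2}$ for an absolute constant $C$,
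and (2) follows.
\end{proof}

We close with the lower bounds quoted after the theorem, and two consequences.  A Gorenstein* lattice of rank $r$ has nonvanishing M\"obius function, so each of its intervals is
complemented by Crapo's theorem \cite{crapo}.  Fix an atom $x$.  Choosing a complement of $x$ in $[\hat 0,y]$ maps the elements $y \geq x$ injectively to
elements not above $x$.  By induction, there are at least $2^r$ elements.  A complement of a coatom lies above an atom which is not below that coatom.  By induction
again, there are at least $r$ atoms, and hence at least $r!$ maximal chains.

In particular, each atom and each coatom of $L'$ lies in at least $d!$ maximal chains.  So $L'$ has at most $e^{C(\log d)^2}$ atoms and at most that many coatoms.  The
inequality $\log f_0 \cdot \log f_{d-1} \geq cd$ of Figiel, Lindenstrauss and Milman \cite{FLM}, for the numbers of vertices and facets of a centrally symmetric polytope,
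therefore also fails for Gorenstein* lattices.  Finally, $L$ carries the $d-20$ coordinate reflections of its suspensions, and they commute with its central involution.
Thus the theorem of \cite{CP,SW}, in the lattice form of \cite{sanyal}, becomes false if central symmetry is kept and twenty of the $d$ reflections are dropped.

\begin{thebibliography}{99}

\bibitem{bjorner} A. Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{browder} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem{CP} G. R. Chambers and E. Portnoy, \emph{A note on Kalai's $3^d$ Conjecture}, arXiv preprint, November 2022.

\bibitem{crapo} H. H. Crapo, \emph{The M\"obius function of a lattice}, J. Combin. Theory \textbf{1} (1966), 126--131.

\bibitem{FLM} T. Figiel, J. Lindenstrauss and V. D. Milman, \emph{The dimension of almost spherical sections of convex bodies}, Acta Math. \textbf{139} (1977), 53--94.

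\bibitem{kalai} G. Kalai, \emph{The number of faces of centrally-symmetric polytopes}, Graphs Combin. \textbf{5} (1989), 389--391.

\bibitem{mahler} OpenAI, \emph{The symmetric Mahler conjecture and its equality cases}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{sanyal} R. Sanyal, \emph{Unconditional lattices}, arXiv:2612.45590.

\bibitem{4d} R. Sanyal, A. Werner and G. M. Ziegler, \emph{On Kalai's conjectures concerning centrally symmetric polytopes}, Discrete Comput. Geom. \textbf{41} (2009), 183--198.

\bibitem{SW} R. Sanyal and M. Winter, \emph{Kalai's $3^d$ conjecture for unconditional and locally anti-blocking polytopes}, arXiv:2308.02909.

\bibitem{simplices} R. P. Stanley, \emph{On the number of faces of centrally-symmetric simplicial polytopes}, Graphs Combin. \textbf{3} (1987), 55--66.

\bibitem{survey} R. P. Stanley, \emph{A survey of Eulerian posets}, Polytopes: Abstract, Convex and Computational, Kluwer, 1994, 301--333.

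\bibitem{winter} M. Winter, \emph{A relation between Mahler volume and flag number for convex polytopes}, arXiv:2610.09990.

\bibitem{5d} \emph{A short certified proof of Kalai's $3^d$ conjecture in dimension five}, arXiv:2612.32282.

\bibitem{flagsfaces} \emph{Flags, faces and Kalai's $3^d$ conjecture}, arXiv:2612.40105.

\end{thebibliography}

\end{document}
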